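\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\nub}{nub}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\n}{\mathfrak{n}}

\title{Hermitian totally disconnected groups: structure, growth\\ and the classification of $q$-adic linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
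We show that if a compactly generated, elementary, totally disconnected group is Hermitian, then its contraction groups generate a locally elliptic normal subgroup and the quotient has polynomial growth. Such a group therefore has polynomial growth if it is uniscalar and exponential growth otherwise. For linear groups we obtain a classification. A closed subgroup of $GL_n(\Q_q)$ is Hermitian if and only if its group algebra is quasi-symmetric, if and only if it is amenable and $\con(g)\con(g^{-1})$ is a subgroup for each of its elements $g$. The same condition characterizes quasi-symmetry for closed subgroups of $GL_n$ over the finite adeles, which gives an application to $C^*$-completions of Hecke algebras. We also show that a totally disconnected hyperbolic group is Hermitian if and only if it is amenable.
\end{abstract}

\section{Introduction}

A locally compact group $G$ is \emph{Hermitian} if $f^**f$ has nonnegative spectrum in $L^1(G)$ for every $f\in L^1(G)$. Following Palma \cite{Palma}, the algebra $L^1(G)$ is \emph{quasi-symmetric} if this holds for every $f\in C_c(G)$, and for brevity we then call $G$ quasi-symmetric too.

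Totally disconnected groups enter this subject through Hecke pairs. Kaliszewski, Landstad and Quigg \cite{KLQ} proved that two canonical $C^*$-completions of a Hecke algebra agree when the Schlichting completion of the pair is Hermitian, and Palma showed that quasi-symmetry is enough. Every totally disconnected example available in \cite{Palma} has subexponential growth. Palma asked whether a totally disconnected Hermitian group can grow exponentially. Behind this question lies the problem of describing the totally disconnected groups which have either property.

Two other classes of groups are well understood. For exponential Lie groups, Poguntke \cite{Poguntke} characterized the Hermitian ones by a condition of Boidol \cite{Boidol} on the Lie algebra. For discrete groups, Omland \cite{Omland} recently proved that the Hermitian ones are the FC-hypercentral groups. In general, compactly generated groups of polynomial growth are Hermitian by Losert \cite{Losert}, and quasi-symmetric groups are amenable by Samei and Wiersma \cite{SW}. For non-discrete totally disconnected groups we know of no earlier structure theorem between these two bounds.

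Our first goal is to give one. It concerns the \emph{elementary} groups of Wesolek \cite{Wesolek}, which are built from discrete and profinite groups and include all solvable groups. Let $\con(g)=\{x: g^nxg^{-n}\to1\}$, and let $G^\dagger$ be the closed subgroup generated by all the $\con(g)$. In Section \ref{sec:structure} we prove:
\begin{quote}
\emph{If $G$ is compactly generated, elementary and Hermitian, then $G^\dagger$ is locally elliptic and $G/G^\dagger$ has polynomial growth. The group $G$ has polynomial growth if it is uniscalar, and exponential growth otherwise.}
\end{quote}
Thus contraction is the only possible source of superpolynomial growth. For discrete $G$ this is the finitely generated case of Omland's theorem, which we use in the proof.

Our second goal is to decide which kinds of contraction are compatible with symmetry. In Section \ref{sec:linear} we settle this for linear groups in characteristic zero. Let $\Af$ be the ring of finite adeles of $\Q$, and let $q$ denote a prime.
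\begin{quote}
\emph{A closed subgroup $G$ of $GL_n(\Af)$ is quasi-symmetric if and only if it is amenable and $\con(g)\con(g^{-1})$ is a subgroup for every $g\in G$. If $G$ is compactly generated, or lies in some $GL_n(\Q_q)$, this is also equivalent to $G$ being Hermitian.}
\end{quote}
This is a non-archimedean counterpart of Poguntke's theorem. Without any linearity assumption, we show in Section \ref{sec:positive} that all amenable totally disconnected hyperbolic groups are Hermitian. Either result answers Palma's question affirmatively. The simplest example, $\Q_q\rtimes\Z$, is the analogue of Leptin's real $ax+b$ group \cite{Leptin}, and we claim no novelty for that example alone.

The negative results rest on three obstructions, proved in Section \ref{sec:obstructions} for arbitrary totally disconnected groups. Section \ref{sec:hecke} returns to Hecke pairs. We do not classify all Hermitian totally disconnected groups, and the cases which remain are stated at the end.

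\section{Preliminaries}

Topological groups are assumed to be totally disconnected, locally compact and second countable. \emph{Bounded} means relatively compact. We identify group elements with point masses and write convolution as a product. The Haar probability measure of a compact subgroup $V$ is denoted $p_V$. It is a projection, and it lies in $C_c(G)$ when $V$ is open. We write $r(f)$ for the spectral radius in $L^1(G)$ and $\|f\|_*$ for the norm in $C^*(G)$.

\subsection{Hermitian and quasi-symmetric groups}

A \emph{simple module} is a left $L^1(G)$-module $X\neq0$ such that $L^1(G)\xi=X$ for all $\xi\ne0$. It is a Banach module, coming from a continuous isometric representation of $G$, and it has nonzero vectors fixed by compact open subgroups. It is \emph{unitarizable} if it embeds, as a module, in the Hilbert space of a unitary representation. The following conditions are equivalent (see \cite{Palmer,Poguntke}):
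\begin{itemize}
\item $G$ is Hermitian;
\item $r(f)\le\|f\|_*$ for all $f\in L^1(G)$;
\item all simple modules are unitarizable.
\end{itemize}
Open subgroups, quotients and finite extensions of Hermitian groups are Hermitian \cite[Theorem 12.5.18]{Palmer}.

Let $H\le G$ be open and $f\in L^1(H)$. Then $\|f\|_*$ is the same for $H$ and for $G$. So is the nonzero spectrum of $f$, because restriction to $H$ is an $L^1(H)$-bimodule map. Hence $G$ is quasi-symmetric if and only if all its compactly generated open subgroups are.

\begin{lemma}\label{corner}
Let $X$ be a simple module and $e\in L^1(G)$ a projection with $eX\ne0$. If $r(a)\le\|a\|_*$ for all $a\in eL^1(G)e$, then $X$ is unitarizable.
\end{lemma}

\begin{proof}
Take $0\ne\xi\in eX$ and let $I$ be its annihilator in $eL^1(G)e$. For $a\in I$ we have $(e-a)\xi=\xi$, so $\|e-a\|_*\ge r(e-a)\ge1$. The closure of $I$ in $eC^*(G)e$ is therefore a proper left ideal, and some state $\phi$ vanishes on it. Let $(\pi,\eta)$ be the GNS pair of $f\mapsto\phi(efe)$. If $f\xi=0$, then $ef^*fe\in I$ and $\pi(f)\eta=0$. Thus $f\xi\mapsto\pi(f)\eta$ is a nonzero module map, and it is injective by simplicity.
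\end{proof}

\subsection{Contraction groups and tidy subgroups}

Let $g\in G$. Its \emph{scale} $s(g)$ is the minimum of $[gVg^{-1}:gVg^{-1}\cap V]$ over compact open subgroups $V$, and the minimizing subgroups are \emph{tidy} for $g$. Put
\[
V_\pm=\bigcap_{n\ge0}g^{\pm n}Vg^{\mp n},\qquad
\nub(g)=\overline{\con(g)}\cap\overline{\con(g^{-1})},\qquad
G_g^\dagger=\overline{\langle\con(g),\con(g^{-1})\rangle}.
\]
We use the following facts from \cite{Willis,Willis2,BW}.
\begin{itemize}
\item[(W1)] If $V$ is tidy for $g$ and $n\geq1$, then $V$ is tidy for $g^n$, and $V=V_-V_+$ and $(VgV)^n=Vg^nV=V_-g^nV_+$. An element $v\in V$ whose forward orbit $\{g^kvg^{-k}\}_{k\ge0}$ is bounded lies in $V_-$. Also $s(g^n)=s(g)^n$ and $\con(g^n)=\con(g)$.
\item[(W2)] The group $\nub(g)$ is compact. If a compact open subgroup $V'$ contains it, then $\bigcap_{i=0}^kg^iV'g^{-i}$ is tidy for large $k$.
\item[(W3)] We have $s(g^{-1})=1$ if and only if $\con(g)$ is bounded. We have $s(g)=s(g^{-1})=1$ if and only if $g$ normalizes a compact open subgroup.
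\item[(W4)] For a closed normal subgroup $N$, the contraction group of $gN$ in $G/N$ is $\con(g)N/N$.
\end{itemize}
The group $G$ is \emph{uniscalar} if $s\equiv1$. By (W3) and (W4), $G/G^\dagger$ is always uniscalar. A group which is not uniscalar has exponential growth, because $Vg^nV$ contains at least $s(g^{-1})^n$ left cosets of $V$.

\subsection{Elementary groups}

A group is \emph{locally elliptic} if every compact subset lies in a compact subgroup. Every $G$ has a largest closed normal locally elliptic subgroup $\Rad(G)$, and $\Rad(G/\Rad(G))=1$ (Platonov; see \cite[Section 4.D]{CH}). Let $\Res(G)$ be the intersection of the open normal subgroups of $G$. If $G$ is compactly generated, then $G/\Res(G)$ has arbitrarily small compact open normal subgroups \cite[Corollary 4.1]{CM}.

The \emph{elementary} groups form the smallest class which contains the discrete and the profinite groups and is closed under extensions and increasing unions of open subgroups. They carry an ordinal rank $\xi$ with the following properties \cite{Wesolek,RW}.
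\begin{itemize}
\item Closed subgroups and quotients of $G$ are elementary, of rank at most $\xi(G)$.
\item If $G\ne1$ is compactly generated, then $\xi(\Res(G))<\xi(G)$.
\item A nontrivial closed cocompact normal subgroup of $G$ has rank $\xi(G)$.
\end{itemize}

\begin{lemma}\label{exhaust}
Let $N$ be the union of open subgroups $N_1\le N_2\le\cdots$, and suppose that $\Rad(N)=1$. For each $i$, the groups $\Rad(N_j)\cap N_i$ with $j\ge i$ decrease and have trivial intersection.
\end{lemma}

\begin{proof}
They decrease because $\Rad(N_{j+1})\cap N_j\le\Rad(N_j)$. Their intersections $D_i$ satisfy $D_{i+1}\cap N_i=D_i$. Hence $\bigcup D_i$ is a closed normal locally elliptic subgroup of $N$, and so it is trivial.
\end{proof}

Two classical lemmas will also be needed. \emph{Neumann's lemma} says that if $\Phi,\Psi$ are finite subsets of a $G$-set and all points of $\Phi$ have infinite orbits, then $g\Phi\cap\Psi=\emptyset$ for some $g$. \emph{Dicman's lemma} says that an element of finite order with finite conjugacy class lies in a finite normal subgroup.

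\section{Three obstructions}\label{sec:obstructions}

\subsection{Separation}

Omland's proof for discrete groups is based on a separation property of finite sets in ICC groups. Related ``switching elements'' appear in \cite{FHTV}. We take this idea from them and use it relative to a compact open subgroup.

\begin{definition}
A compact open subgroup $K\le G$ is \emph{separating} if for every compact $F\subseteq G$ there is $g\in G$ with $F\cap gFg^{-1}\subseteq K\cap gKg^{-1}$.
\end{definition}

\begin{proposition}\label{separating}
A non-compact group with a separating subgroup is not Hermitian.
\end{proposition}

\begin{lemma}\label{resolvent}
Let $A$ be a unital Banach algebra in which $\sup_{\|w\|\le1}\|bwb\|=\|b\|^2$ for all $b$. For every $a\ne0$ there is $u$ with $\|u\|\le8/\|a\|$ such that $1-au$ is not invertible.
\end{lemma}

\begin{proof}
Otherwise $\Theta(u)=(1-au)^{-1}a$ is holomorphic near the closed ball of radius $8/\|a\|$. Its derivative at $u$ is $w\mapsto\Theta(u)w\Theta(u)$. Start with $u_0=0$. Given $u_k$, put $M_k=\|\Theta(u_k)\|$ and choose $\|w\|\le1$ with $\|\Theta(u_k)w\Theta(u_k)\|\ge M_k^2/2$. By Cauchy's estimate there is $u_{k+1}=u_k+zw$ with $|z|=4/M_k$ and $M_{k+1}\ge2M_k$. Since $M_k\ge2^k\|a\|$, all the discs used stay in the ball and $(u_k)$ converges in it. This contradicts $M_k\to\infty$.
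\end{proof}

\begin{proof}[Proof of Proposition \ref{separating}]
Let $p=p_K$ and $A=pL^1(G)p$. Write $b\in pC_c(G)p$ in two ways, as $\sum_i\beta_ix_ip$ and as $\sum_j\gamma_jpy_j$, with distinct cosets $x_iK$ and distinct cosets $Ky_j$. Choose $g$ as in the definition, for a compact set $F$ containing all the sets $Kx_{i'}^{-1}x_iK$ and $Ky_{j'}y_j^{-1}K$. Then the sets $x_iKgKy_j$ are pairwise disjoint, so
\[
\|b(pgp)b\|_1=\sum_{i,j}|\beta_i\gamma_j|=\|b\|_1^2 .
\]
By density, Lemma \ref{resolvent} applies to $A$. If $G$ is Hermitian, it gives $1\le r(au)\le8\|a\|_*/\|a\|_1$ for every nonzero $a\in A$. Hence $A$ is isomorphic to a $C^*$-algebra, of infinite dimension because $G$ is not compact. Such a $C^*$-algebra contains a copy of $c_0$, while the Banach space $A\cong\ell^1(K\backslash G/K)$ does not.
\end{proof}

\subsection{A spectral radius inequality}

The other two obstructions already exclude quasi-symmetry. They use the following inequality, which we prove by the subharmonic method of Vesentini and Aupetit \cite{Aupetit}.

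\begin{proposition}\label{radius}
Let $G$ be quasi-symmetric, $V$ a compact open subgroup and $p=p_V$. Then $r(f)\le\|f\|_*$ for all $f\in pC_c(G)p$.
\end{proposition}

\begin{proof}
In the unital algebra $A=pL^1(G)p$ put $m(a)=\max\{\re\lambda:\lambda\in\sigma_A(a)\}=\log r(\exp a)$. This function is upper semicontinuous, positively homogeneous and at most $\|a\|_1$. It is subharmonic on complex lines by Vesentini's theorem. Self-adjoint elements $h,k$ of $pC_c(G)p$ have real spectrum, since their squares have nonnegative spectrum.

We recall the Phragm\'en--Lindel\"of principle \cite[Section 2.3]{Ransford}. Suppose that $u$ is subharmonic on $\mathbb C$ and bounded above by a multiple of $1+|z|$. If $u\le c$ on $i\mathbb R$ and $\limsup_{x\to+\infty}u(x)/x\le c'$, then $u(1)\le c+c'$. Applying this first to $m(zh+ik)$ and then to $m(h+zk)$ gives
\[
m(h+ik)\le m(h),\qquad m(h+k)\le m(h)+m(k).
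\]

Multiplying $f$ by a scalar of modulus one, we may assume that $m(f)=r(f)$. Let $h=(f+f^*)/2$. By Hahn--Banach there is a real linear functional $\phi\le m$ on the self-adjoint part of $pC_c(G)p$ with $\phi(h)=m(h)\ge r(f)$. Extend it complex linearly. It is bounded and $\phi(p)=1$. For $a\in C_c(G)$, quasi-symmetry gives $\phi(pa^*ap)\ge-m(-pa^*ap)\ge0$. So $a\mapsto\phi(pap)$ extends to a state of $C^*(G)$, and $r(f)\le\phi(h)\le\|f\|_*$.
\end{proof}

\subsection{Kernels of homomorphisms onto $\Z$}

The next result is modelled on a lemma of Milnor \cite{Milnor} about discrete groups of subexponential growth.

\begin{proposition}\label{milnor}
Let $G$ be compactly generated and quasi-symmetric, and let $\theta:G\to\Z$ be a continuous homomorphism. If some $t$ with $\theta(t)=1$ normalizes a compact open subgroup $K$, then $\ker\theta$ is compactly generated.
\end{proposition}

\begin{proof}
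For $h\in\ker\theta$ put $h_j=t^jht^{-j}$. We claim that
\begin{equation}\label{claim}
h\in\langle K,h_1,h_2,\dots\rangle .
\end{equation}
Granting this, $h\in\langle K,h_1,\dots,h_M\rangle$ for some $M$, and by induction this group contains every $h_j$ with $j\le0$. Using $t^{-1}$ in the same way, we see that $\langle K,h_j:j\in\Z\rangle$ is compactly generated. Since $G$ is generated by $K$, $t$ and finitely many such $h$, the proposition follows.

Suppose that \eqref{claim} fails, and fix $N\geq1$. For $1\le j_1,\dots,j_m\le N$ and $n_i=j_1+\dots+j_i$ we have
\[
(t^{j_1}h)\cdots(t^{j_m}h)K=h_{n_1}\cdots h_{n_m}Kt^{n_m}.
\]
These $N^m$ cosets are distinct. Indeed, an equality between two of them would, after cancelling common initial factors, put some $h_n$ in $\langle K,h_j:j>n\rangle$.

Normalize Haar measure so that $K$ has measure one, and let $L$ be the measure of $KhK$. For $z\in\mathbb T^N$ put
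\[
f_z=\sum_{j=1}^Nz_j1_{Kt^jhK}=P_z(t)1_{KhK},\qquad P_z(w)=\sum_{j=1}^Nz_jw^j .
\]
Each value $f_z^m(x)$ is a polynomial in $z$ with nonnegative integer coefficients, and this polynomial is nonzero on the $N^m$ cosets above. By Jensen's formula and induction on the number of variables, every nonzero integer polynomial $Q$ has $\int_{\mathbb T^N}\log|Q|\ge0$. Concavity of the logarithm now gives $\int\log\|f_z^m\|_1\,dz\ge m\log N$. Since $\|f_z^m\|_1^{1/m}\le NL$, Fatou's lemma yields
\[
\int\log r(f_z)\,dz\ge\log N .
\]

On the other hand, $r(f_z)\le\|f_z\|_*\le L\|P_z\|_\infty$ by Proposition \ref{radius}, with norms of $P_z$ taken on the circle. As $P_z^2$ has fewer than $2N$ terms, $\|P_z\|_\infty^4\le2N\|P_z\|_4^4$. Also $\int\|P_z\|_4^4\,dz=2N^2-N$. By Jensen's inequality $N\le L(4N^3)^{1/4}$, which is false for large $N$.
\end{proof}

\subsection{Opposite contraction groups}

The last obstruction is suggested by the four-dimensional non-Hermitian solvable Lie group of \cite{LP}, where a contracted and an expanded direction have a fixed commutator.

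\begin{proposition}\label{opposite}
Let $G$ be quasi-symmetric and $g\in G$. Every compact subgroup $C\le G_g^\dagger$ normalized by $g$ is contained in $\nub(g)$.
\end{proposition}

\begin{proof}
Suppose that $z\in C\setminus\nub(g)$. The group $C$ normalizes $\con(g^{\pm1})$, and hence $\nub(g)$. Take a compact open subgroup $W$ normalized by the compact group $C\nub(g)$, so small that $z\notin W\nub(g)$. Applying (W2) to $W\nub(g)$ gives a tidy subgroup $V$ which is normalized by $C$ and does not contain $z$.

By (W1) we have $C\cap V\subseteq V_-$, so conjugation by $g$ maps $C\cap V$ into itself. It maps it onto itself, since $C\cap V$ has finite index in $C$. After replacing $g$ by a positive power, we may assume that $g$ acts trivially on $C/(C\cap V)$. Then $z$ commutes with $pgp$, where $p=p_V$.

Let $m>1$ be the order of $z$ modulo $C\cap V$, and $\zeta$ a primitive $m$-th root of unity. The projection $e=\frac1m\sum_{i=0}^{m-1}\zeta^{-i}z^ip$ satisfies $ze=\zeta e$. For $f=ege$, (W1) gives
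\[
f^n=\frac1m\sum_{i=0}^{m-1}\zeta^{-i}z^i\,pg^np .
\]
We claim that the double cosets $z^iVg^nV$ are distinct. If $z^ig^n=v_-g^nv_+$ with $v_\pm\in V_\pm$, then $g^nv_+g^{-n}=v_-^{-1}z^i$ has bounded forward orbit. Hence $v_+\in V_-$, so $z^i\in V$. This proves the claim, and so $\|f^n\|_1=1$ for all $n$.

Proposition \ref{radius}, applied to the powers of $f$, shows that $f$ has spectral radius one in $eC^*(G)e$. Some state of this algebra therefore has modulus one at $f$. We obtain a unitary representation $\pi$ and a unit vector $\eta=\pi(e)\eta$ with $|\langle\pi(g)\eta,\eta\rangle|=1$. Thus $\eta$ is an eigenvector of $\pi(g)$ and is fixed by $V$. It is then fixed by every $g^nVg^{-n}$, hence by $\con(g^{\pm1})$, hence by $G_g^\dagger$. This contradicts $\pi(z)\eta=\zeta\eta$.
\end{proof}

\section{The structure of Hermitian elementary groups}\label{sec:structure}

\begin{theorem}\label{structure}
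Let $G$ be a compactly generated elementary Hermitian group. Then:
\begin{itemize}
\item[(i)] $\Rad(G)$ is open and $G/\Rad(G)$ is virtually nilpotent;
\item[(ii)] if $G$ is uniscalar, then $\Rad(G)$ is compact;
\item[(iii)] $G^\dagger$ is a cocompact subgroup of $\Rad(G)$.
\end{itemize}
In particular, $G^\dagger$ is locally elliptic and $G/G^\dagger$ has polynomial growth.
\end{theorem}

The main step is to construct a separating subgroup. Neumann's lemma handles finite sets, so we first pass to a limit in which only a discrete subgroup matters.

\begin{lemma}\label{construct}
Suppose that $\Rad(G)=1$ and that every nontrivial conjugacy class of $G$ is infinite. Suppose also that an open normal subgroup $N$ is the union of compactly generated open subgroups $N_1\le N_2\le\cdots$ for which $C_j=\Rad(N_j)$ is compact and open. Then every compact open subgroup $K\le N_1$ is separating in $G$.
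\end{lemma}

\begin{proof}
Since $\Rad(N)\le\Rad(G)=1$, Lemma \ref{exhaust} shows that a sequence with $x_j\in C_j$ has no accumulation point other than $1$.

Let $B_j$ be the group of elements of $G$ whose $N_j$-conjugacy class is bounded. It contains $C_j$, so it is open and closed. The $B_j$ decrease. Their intersection $B$ is normal in $G$, because each conjugate of $N_j$ lies in some $N_{j'}$. An element of $B_j\cap K$ has finite order and finite conjugacy class in $N_j/C_j$, and this group has no nontrivial finite normal subgroup. By Dicman's lemma,
\begin{equation}\label{BK}
B_j\cap K\subseteq C_j .
\end{equation}
Therefore $B\cap K=1$, and $B$ is discrete.

Choose increasing compact sets $F_j$ whose interiors cover $G$. The group $N_j$ acts by conjugation on $C_j\backslash G/C_j$. Only finitely many double cosets meet $F_j$, and those with finite orbit are contained in $B_j$. Neumann's lemma gives $h_j\in N_j$ such that
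\begin{equation}\label{hj}
y\in F_j\ \text{ and }\ h_jyh_j^{-1}\in F_j\quad\Longrightarrow\quad y\in B_j .
\end{equation}
Along a subsequence, the graphs $\Delta_j=\{(h_jyh_j^{-1},y):y\in G\}$ converge in the Chabauty topology to a closed subgroup $\Delta\le G\times G$.

Let $(x,y)\in\Delta$ be the limit of $(x_j,y_j)\in\Delta_j$. By \eqref{hj}, for large $j$ the element $y_j$ lies in $B_j$, and so does its $N_j$-conjugate $x_j$. Thus $x,y\in B$. If $y=1$, then $y_j\in C_j$ for large $j$ by \eqref{BK}, so $x_j\in C_j$ and $x=1$. Likewise $x=1$ implies $y=1$. So $\Delta$ is the graph of an isomorphism between two subgroups of $B$.

Now let $F\subseteq G$ be compact. The set $B\cap F$ is finite, and therefore
\[
\Phi=\{x:(x,y)\in\Delta\text{ for some }y\in F\setminus\{1\}\}
\]
is a finite subset of $B\setminus\{1\}$. By Neumann's lemma there is $g_0\in G$ with $g_0\Phi g_0^{-1}\cap F=\emptyset$. The compact set
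\[
(g_0^{-1}Fg_0\times F)\setminus(g_0^{-1}Kg_0\times K)
\]
is then disjoint from $\Delta$, and hence from some $\Delta_j$. The element $g=g_0h_j$ satisfies $F\cap gFg^{-1}\subseteq K\cap gKg^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(i) By \cite{Omland}, finitely generated Hermitian discrete groups are virtually nilpotent. It is thus enough to prove that $\Rad(G)$ is open, and we do so by induction on $\xi(G)$. Passing to a quotient, we assume that $\Rad(G)=1$ and show that $G$ is discrete. Put $D=\Res(G)$.

\emph{Step 1: it suffices to show that $D$ is discrete.} Suppose that $K\cap D=1$ for a compact open subgroup $K$, and let $S$ be a compact symmetric generating set of $G$. Since $G/D$ has arbitrarily small open normal subgroups, there is an open $V\le K$ such that $VD$ is normal and $sVs^{-1}\subseteq K$ for all $s\in S$. Then $sVs^{-1}\subseteq VD\cap K=V$. So $V\le\Rad(G)=1$ and $G$ is discrete.

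\emph{Step 2: quotients of $G$.} We may assume that $D\ne1$. Let $N$ be the preimage of a compact open normal subgroup of $G/D$, so that $\xi(N)=\xi(D)<\xi(G)$. Write $N$ as an increasing union of compactly generated open subgroups $N_j$. By induction each $C_j=\Rad(N_j)$ is open, and then $\Res(N_j)=1$ by Lemma \ref{exhaust}. So $N_j$ has a compact open normal subgroup, with finitely generated virtually nilpotent quotient. Locally finite subgroups of that quotient are finite, so $C_j$ is compact.

For the same reason, the image of $N_j$ in any quotient of $G$ has compact open radical. By Lemma \ref{construct} and Proposition \ref{separating}, every nontrivial quotient of $G$ has either a nontrivial radical or a nontrivial finite conjugacy class. The centralizer of a finite conjugacy class is an open normal subgroup, so $D$ centralizes such a class. By transfinite recursion we obtain an ascending series $(M_\alpha)$ of closed normal subgroups from $1$ to $G$, with closures of unions at limit ordinals, in which every factor is locally elliptic or centralized by $D$.

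\emph{Step 3: $D$ is discrete.} Let $K\le N_1$ be compact and open, and let $y\in D\cap K$. Fix $j$ and let $\bar y$ be the image of $y$ in $\Lambda=N_j/C_j$. It has finite order, say $m$. The images of the groups $M_\alpha\cap N_j$ form an ascending series of normal subgroups of $\Lambda$, with unions at limit ordinals because $N_j$ and $C_j$ are open. All subgroups of $\Lambda$ are finitely generated. So this series has finitely many distinct terms $1=\Lambda_0<\dots<\Lambda_k=\Lambda$, and each factor is finite or centralized by $\bar y$.

Let $T$ be a torsion-free nilpotent normal subgroup of finite index in $\Lambda$. We show by induction on $i$ that $\bar y$ commutes with every $x\in T\cap\Lambda_i$. If $\Lambda_i/\Lambda_{i-1}$ is finite, then $\bar y$ commutes with a positive power of $x$, and hence with $x$ because roots in $T$ are unique. Otherwise $\bar yx\bar y^{-1}=xc$ with $c\in T\cap\Lambda_{i-1}$. Conjugating $m$ times gives $c^m=1$, so $c=1$.

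Thus $\bar y$ has a finite conjugacy class, and Dicman's lemma gives $\bar y=1$. So $y\in C_j$ for all $j$, and $y=1$ by Lemma \ref{exhaust}. This proves (i).

(ii) By (i) there are open subgroups $\Rad(G)=G_k\le\dots\le G_0$ with $[G:G_0]<\infty$ and $G_i/G_{i+1}\cong\Z$. Each is Hermitian and uniscalar. Proposition \ref{milnor} shows successively that each is compactly generated. A compactly generated locally elliptic group is compact.

(iii) Every open normal subgroup contains all the contraction groups, so $G^\dagger\le\Rad(G)$. Now apply (ii) to the uniscalar group $G/G^\dagger$.
\end{proof}

\begin{corollary}
A compactly generated elementary Hermitian group has polynomial growth if it is uniscalar and exponential growth otherwise. A compactly generated elementary uniscalar group is Hermitian if and only if it has polynomial growth.
\end{corollary}

\begin{proof}
Combine parts (i) and (ii) with the remark after (W4) and Losert's theorem \cite{Losert}.
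\end{proof}

\section{Hermitian groups of exponential growth}\label{sec:positive}

We now give two ways of proving that a group is Hermitian. The first is related to Ludwig's theorem on compact extensions of nilpotent groups \cite{Ludwig}, and for discrete groups it is contained in \cite{Omland}.

\begin{proposition}\label{hyper}
Suppose that $G$ has an ascending series $(N_\alpha)$ of closed normal subgroups, starting at $1$, with compact factors and with closures of unions at limit ordinals. If the last term $R$ is open and $G/R$ is abelian, then $G$ is Hermitian.
\end{proposition}

\begin{proof}
Fix a compact open subgroup $V\le R$, give it measure one, and put $A=p_VL^1(G)p_V$. By Lemma \ref{corner} it suffices to prove that $r(f)\le\|f\|_*$ for $f\in A$. Associate to $f$ the matrix $k_f(xV,yV)=f(x^{-1}y)$, so that convolution becomes matrix multiplication. For a term $N$ of the series, call the $N$-orbits in $G/V$ \emph{blocks}. Let $B_0$ be the block of the base point and put
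\[
\|f\|_N=\sum_{\text{blocks }B}\big\|k_f|_{B_0\times B}\big\|_{\ell^2(B)\to\ell^2(B_0)} .
\]
This is submultiplicative, because $G$ permutes the blocks transitively and preserves $k_f$. For $N=1$ it is the $L^1$-norm.

We first check that $\|f\|_N\le\|f\|_{L^1}$. Let $L_N(x)$ be the number of blocks meeting $VxV/V$, and let $L(x)=|VxV/V|$. The ratio $L_N(x)/L_N(x^{-1})$ is the modular function of $G/N$, up to convention. It does not change when a compact normal subgroup is factored out. At a limit term $N$, the number $L_{N_\alpha}(x)$ is eventually equal to $L_N(x)$. So the ratio is constant along the series, and it equals one because $G/R$ is discrete. For $f=1_{VxV}$ there are $L_N(x)$ nonzero matrices $k_f|_{B_0\times B}$. Each has $L(x)/L_N(x)$ ones in every row, and the same number $L(x^{-1})/L_N(x^{-1})$ in every column. Schur's test gives $\|f\|_N\le L(x)=\|f\|_{L^1}$, and the general case follows by summation.

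Let $r_N$ be the spectral radius for $\|\cdot\|_N$. We prove by transfinite induction that $r(f)\le r_N(f)$. If $N'/N$ is compact, then each $N'$-block consists of the same finite number $m$ of $N$-blocks. So $\|f\|_N\le m\|f\|_{N'}$, and $r_N\le r_{N'}$.

Let $N$ be a limit term, and first let $f$ have compact support. For large $\alpha$, points of the finite set $\operatorname{supp}(f)/V$ which lie in one $N$-block lie in one $N_\alpha$-block. Each $N$-block then contains at most one $N_\alpha$-block contributing to $\|f\|_{N_\alpha}$, so $\|f\|_{N_\alpha}\le\|f\|_N$. By approximation, $\limsup_\alpha\|f\|_{N_\alpha}\le\|f\|_N$ for all $f\in A$. Hence $r(f)^n\le\limsup_\alpha\|f^n\|_{N_\alpha}\le\|f^n\|_N$, which completes the induction.

Finally, for $\gamma\in G/R$ let $T_\gamma$ be the operator with matrix $k_{f1_\gamma}$. The map $f\mapsto(T_\gamma)_\gamma$ is a homomorphism into $\ell^1(G/R,B(\ell^2(G/V)))$, isometric for $\|\cdot\|_R$. By the Bochner--Phillips theorem \cite{BP}, the spectrum of $(T_\gamma)_\gamma$ is the union of the spectra of $\sum_\gamma\chi(\gamma)T_\gamma$, over the characters $\chi$ of $G/R$. Each of these operators is unitarily conjugate to $k_f$, which is the action of $f$ on the $V$-fixed vectors of the right regular representation. So $r_R(f)\le\|f\|_*$.
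\end{proof}

The second is a totally disconnected form of the reduction to a stabilizer used for solvable Lie groups in \cite{Leptin,Poguntke}.

\begin{lemma}\label{dilation}
Let $G=H\rtimes\langle t\rangle$, where $\langle t\rangle\cong\Z$ and $H$ is open and Hermitian. Let $C$ be a compact normal subgroup of $H$ with $tCt^{-1}\subseteq C$, and put $C_i=t^iCt^{-i}$. Let $X$ be a simple module on which $C$ acts nontrivially. If some $\xi\ne0$ in $X$ is fixed by a compact open subgroup $V\le H$ containing some $C_i$, then $X$ is unitarizable.
\end{lemma}

\begin{proof}
The normal subgroup $\bigcup_iC_i$ does not fix $\xi$, since its fixed vectors form a proper submodule. So one of the mutually orthogonal projections $d_i=p_{C_{i+1}}-p_{C_i}$ satisfies $d_i\xi\ne0$. For $x\in Ht^n$ we have $xd_ix^{-1}=d_{i+n}$. Hence $d_i$ commutes with $H$, and $d_ixd_i=0$ for $x\notin H$. The projection $e=d_ip_V\in L^1(H)$ thus satisfies $e\xi\ne0$ and $eL^1(G)e=eL^1(H)e$. Now apply Lemma \ref{corner}.
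\end{proof}

\begin{theorem}\label{focal}
Let $G=H\rtimes\langle t\rangle$ with $\langle t\rangle\cong\Z$ and $H$ open. Suppose that a compact open subgroup $K\le H$ satisfies $tKt^{-1}\subseteq K$ and $H=\bigcup_{m\geq0}t^{-m}Kt^m$. Then $G$ is Hermitian.
\end{theorem}

\begin{lemma}\label{rescale}
In this situation, suppose that $H$ is not compact and let $V\le K$ be open. Then $H$ has a compact normal subgroup $C$ with $C\not\subseteq V$ and $tCt^{-1}\subseteq C\cap V$.
\end{lemma}

\begin{proof}
Let $\alpha$ be conjugation by $t$, and put $K_m=\alpha^{-m}(K)$ and $E=\bigcap_{i\ge1}\alpha^{-i}(V)$. Let $V_m$ be the normal core of $V$ in $K_m$, which is open, and let $W_m=\bigcap_{i\ge0}\alpha^{-i}(V_m)$. Then $K_m$ normalizes $W_m$, and $\alpha(W_m)\subseteq W_m\subseteq V$.

The union $\bigcup_n\alpha^{-n}(W_m)$ contains $\con(t)$. This group is unbounded by (W3), because $\alpha^{-1}$ strictly increases Haar measure. Let $n\geq1$ be least with $\alpha^{-n}(W_m)\not\subseteq V$. The group $\alpha^{-n}(W_m)$ lies in $E$ and is normalized by $K_m$. So the decreasing compact groups $\bigcap_{x\in K_m}xEx^{-1}$ all meet the compact set $E\setminus V$. Their intersection $C=\bigcap_{x\in H}xEx^{-1}$ meets it too. Finally, $\alpha(E)\subseteq E\cap V$ gives $\alpha(C)\subseteq C\cap V$.
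\end{proof}

\begin{proof}[Proof of Theorem \ref{focal}]
The hypothesis passes to $G/M$ for every closed normal subgroup $M$ of $G$ contained in $H$. If $H/M$ is not compact, Lemma \ref{rescale} gives nontrivial compact normal subgroups $C\le t^{-1}Ct\le\cdots$ of $H/M$, and the closure of their union is normal in $G/M$. Repeating this transfinitely, we obtain a series in $H$, with last term $H$, as in Proposition \ref{hyper}. So $H$ is Hermitian.

Let $X$ be a simple $L^1(G)$-module. Passing to a quotient, we may assume that $H$ acts faithfully on $X$. If $H$ is compact, Proposition \ref{hyper} applies to $G$. Otherwise choose an open $V\le K$ fixing a nonzero vector, and apply Lemmas \ref{rescale} and \ref{dilation}. In both cases $X$ is unitarizable.
\end{proof}

\begin{corollary}\label{trees}
A closed group of automorphisms of a locally finite tree which fixes an end and contains a translation is Hermitian. For a totally disconnected hyperbolic group, being Hermitian, quasi-symmetric and amenable are equivalent.
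\end{corollary}

\begin{proof}
For the first statement, take for $H$ the kernel of the Busemann character, for $t$ a shortest translation away from the end, and for $K$ the stabilizer of a vertex on its axis. An amenable totally disconnected hyperbolic group is compact, or two-ended, or has the form in Theorem \ref{focal}, by \cite{CCMT}. In the first two cases it has polynomial growth. So it is always Hermitian, and the remaining implication is \cite{SW}.
\end{proof}

\section{Linear groups}\label{sec:linear}

For a finite set $S$ of primes put $\Q_S=\prod_{q\in S}\Q_q$. We regard $GL_n(\Q_S)$ as a closed subgroup of $GL_n(\Af)$.

\begin{theorem}\label{linear}
For a closed subgroup $G\le GL_n(\Af)$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is quasi-symmetric;
\item[(ii)] $G$ is amenable and $\con(g)\con(g^{-1})$ is a subgroup for every $g\in G$.
\end{itemize}
If $G$ is compactly generated, or is contained in some $GL_n(\Q_S)$, they are also equivalent to:
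\begin{itemize}
\item[(iii)] $G$ is Hermitian.
\end{itemize}
\end{theorem}

By restriction of scalars, the theorem also covers linear groups over finite extensions of $\Q_q$ and over the finite adeles of number fields.

By a \emph{unipotent group} we mean $N=\prod_{q\in S}\exp\n_q$, where $\n_q$ is a finite-dimensional nilpotent Lie algebra over $\Q_q$. We write $\n=\bigoplus_q\n_q$, and understand linear algebra in $\n$ one prime at a time. Continuous automorphisms of $N$ act linearly on $\n$. The \emph{algebraic} subgroups of $N$ are the exponentials of subalgebras. The group generated by a family of algebraic subgroups is algebraic.

\begin{definition}
A triple $(G,R,N)$ is \emph{standard} if $N\le R$ are closed normal subgroups of $G$, the group $N$ is unipotent, $R/N$ is compact, $R$ is open and $G/R\cong\Z^d$ for some $d\geq0$.
\end{definition}

For $g\in G$ we then have $\n=\n^s(g)\oplus\n^0(g)\oplus\n^u(g)$, according as the eigenvalues of $g$ have absolute value less than, equal to or greater than one. Put $\mathfrak e(g)=\n^s(g)\oplus\n^u(g)$.

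\begin{lemma}\label{unip}
In a closed subgroup $M$ of a unipotent group, the largest algebraic subgroup $M^{\rm alg}$ is cocompact.
\end{lemma}

\begin{proof}
Closures of cyclic subgroups split over the primes, so $M$ does too, and we may take $S=\{q\}$. Working in the normalizer of $M^{\rm alg}$ modulo $M^{\rm alg}$, we may assume that $M^{\rm alg}=1$. The closed set $\log M$ is stable under multiplication by $\Z_q$. If it contains an unbounded sequence $(X_j)$, then a subsequence of suitable rescalings $q^{m_j}X_j$, with $m_j\to\infty$, converges to some $X\ne0$. Then $\Q_qX\subseteq\log M$, a contradiction.
\end{proof}

\begin{lemma}\label{standard}
Let $P$ be profinite and let $G\le GL_n(\Q_S)\times P$ be closed and amenable. There is a standard triple $(G_0,R,N)$, with $G_0$ open, normal and of finite index in $G$, such that $\con(g)=\exp\n^s(g)$ for all $g\in G_0$.
\end{lemma}

\begin{proof}
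Choose $G_0$ so that its image in each $GL_n(\Q_q)$ has connected Zariski closure, and choose composition series of the $G_0$-modules $\Q_q^n$. Let $Y$ be a composition factor. By amenability, $G_0$ preserves a probability measure on $\mathbb P(Y)$. Suppose that the image of $G_0$ in $PGL(Y)$ is unbounded. By Furstenberg's lemma \cite{Furstenberg}, the measure is then supported on two proper subspaces. Among the subspaces of positive measure and least dimension, those of largest measure form a finite invariant family. Connectedness makes each of them invariant, contrary to irreducibility. So the image in $PGL(Y)$ is bounded.

Let $R$ be the common kernel in $G_0$ of the characters $|\det_Y|$. It is open, $G_0/R\cong\Z^d$, and $R$ is bounded on every $Y$. Thus $R\subseteq(U\rtimes D)\times P$, where $U$ is the unipotent group acting trivially on all the factors and $D$ is a compact block diagonal group. In particular $R$ is an increasing union of compact subgroups. Their images in $D$ stabilize. Indeed, $D$ is virtually a product over $q\in S$ of pro-$q$ groups of finite rank, and so it has the maximal condition on closed subgroups \cite{DDMS}. Therefore $N'=G_0\cap(U\times P)$ is cocompact in $R$.

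The projection $M$ of $N'$ to $U$ is closed. Put $N=M^{\rm alg}$. For $x\in N$, lift a $k!$-th root of $x$ to an element $(x_k,c_k)\in N'$. Then $(x,c_k^{k!})\to(x,1)$. So $N=N\times1$ is a subgroup of $G_0$. It is normal, and it is cocompact in $R$ by Lemma \ref{unip}.

Let $g\in G_0$. It acts equicontinuously by conjugation on $P$ and on the diagonal blocks, so $\con(g)\subseteq U\times1$. The group $\con(g)$ is closed, being the intersection of $G_0$ with an algebraic subgroup of $U$. On the compact group $\con(g)/\con(g)^{\rm alg}$ the element $g$ contracts every point and preserves Haar measure, so this group is trivial. Hence $\con(g)\subseteq N$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{sufficient}
Let $(G,R,N)$ be a standard triple. If $\mathfrak e(g)$ is a subalgebra for every $g\in G$, then $G$ is Hermitian.
\end{proposition}

\begin{proof}
Let $Y$ be a subquotient of a $G$-module $\n_q$ on which $N$ acts trivially. For $g,x\in G$, the conjugates $g^kxg^{-k}$ with $k\in\Z$ lie in $xR$, which is bounded on $Y$. Hence $x$ preserves the decomposition of $Y$ by absolute values of the eigenvalues of $g$.

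This applies to every irreducible subquotient $Y$, since $N$ is normal and acts unipotently. For such $Y$, all eigenvalues of a given element therefore have the same absolute value. It follows that $H_Y=\ker|\det_Y|$ is bounded on $Y$: the group $R$ is bounded on $Y$, the quotient $H_Y/R$ is finitely generated abelian, and each element of $H_Y$ has bounded powers. So $H_Y$ preserves a lattice in $Y$.

Suppose first that $\mathfrak e(g)=0$ for all $g$. The terms of a composition series of the $G$-module $\n$ are ideals. Each factor is the union of $G$-invariant lattices $\Lambda\subseteq q^{-1}\Lambda\subseteq\cdots$. This gives a series with compact factors reaching $N$, and then $R$. So Proposition \ref{hyper} applies.

In general we use induction on $d+\sum_q\dim\n_q$. Suppose that $\mathfrak e(g)\ne0$. This subalgebra is normalized by $\n^0(g)$, so it is an ideal, and it meets the centre $\mathfrak z$ of $\n$ nontrivially. By the first paragraph, $\mathfrak z\cap\mathfrak e(g)$ is $G$-invariant. Let $Y$ be an irreducible submodule of it, and put $Z=\exp Y$ and $H=H_Y$. Then $G=H\rtimes\langle t\rangle$ for an element $t$ which contracts $Y$. The standard triples $(H,R,N)$ and $(G/Z,R/Z,N/Z)$ inherit the hypothesis, so $H$ and $G/Z$ are Hermitian.

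Let $\Lambda\subseteq Y$ be an $H$-invariant lattice and put $C=\exp\sum_{i\ge0}t^i\Lambda$. This is a compact normal subgroup of $H$. The groups $t^iCt^{-i}$, $i\in\Z$, decrease to $1$ and have union $Z$. A simple module on which $C$ acts nontrivially is unitarizable by Lemma \ref{dilation}. Every other simple module comes from $G/Z$, and is unitarizable too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Each of (i) and (ii) holds for $G$ exactly when it holds for all compactly generated open subgroups. For (ii), note that an open subgroup containing $g$ contains $\con(g^{\pm1})$. A compactly generated subgroup of $GL_n(\Af)$ lies in $GL_n(\Q_S)\times\prod_{q\notin S}GL_n(\Z_q)$ for some finite $S$. So it suffices to prove the equivalence of all three conditions for closed subgroups of $GL_n(\Q_S)\times P$ with $P$ profinite.

Each condition implies amenability, by \cite{SW}, so we may take $(G_0,R,N)$ as in Lemma \ref{standard}. Since contraction groups are unchanged on passing to powers, (ii) need only be checked for $g\in G_0$. Let $\mathfrak h$ be the subalgebra generated by $\mathfrak e(g)$. It is $g$-invariant, and therefore
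\[
G_g^\dagger=\exp\mathfrak h,\qquad\mathfrak h=\mathfrak e(g)\oplus(\mathfrak h\cap\n^0(g)),\qquad\nub(g)=1 .
\]
If $\mathfrak h=\mathfrak e(g)$, induction along the lower central series of $\mathfrak h$ gives $\exp\mathfrak h=\con(g)\con(g^{-1})$.

Otherwise $G_g^\dagger$ contains some $z\ne1$ with bounded orbit under $\langle g\rangle$. If $z=xy$ with $x\in\con(g)$ and $y\in\con(g^{-1})$, then $y$ has bounded forward orbit, so $y=1$, and likewise $x=1$. Hence $\con(g)\con(g^{-1})$ is not a subgroup. Moreover the orbit of $z$ topologically generates a nontrivial compact subgroup of $G_g^\dagger$ normalized by $g$. By Proposition \ref{opposite}, $G$ is not quasi-symmetric.

Thus (i) implies (ii), and (ii) implies that every $\mathfrak e(g)$ is a subalgebra. In that case $G_0$ is Hermitian by Proposition \ref{sufficient}, and so is its finite extension $G$. Finally, (iii) implies (i) by definition.
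\end{proof}

\section{Hecke pairs, examples and questions}\label{sec:hecke}

We use the notation of \cite{Palma} for the completions of a Hecke algebra.

\begin{corollary}
Let $\Lambda\le GL_n(\Q)$ and $\Gamma=\Lambda\cap GL_n(\Z)$, and let $\overline\Lambda$ be the Schlichting completion of $(\Lambda,\Gamma)$. If the closure of $\Lambda$ in $GL_n(\Af)$ satisfies condition (ii) of Theorem \ref{linear}, then
\[
C^*(L^1(\Lambda,\Gamma))\cong pC^*(\overline\Lambda)p\cong C^*_r(\Lambda,\Gamma).
\]
This is always the case when $\Lambda$ is virtually metabelian.
\end{corollary}

\begin{proof}
Let $G$ be the closure. Then $\overline\Lambda$ is the quotient of $G$ by the normal core of its compact open subgroup $G\cap GL_n(\widehat\Z)$. So $\overline\Lambda$ is quasi-symmetric and amenable. The first isomorphism is then Palma's theorem, and the second is Tzanev's \cite{Tzanev}, in the form stated in \cite{Palma}.

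If $\Lambda$ is virtually metabelian, then $G$ has a metabelian open normal subgroup $G_0$ of finite index. So $G$ is amenable, and all its contraction groups lie in the abelian group $\overline{[G_0,G_0]}$.
\end{proof}

For instance, the completion $\Af\rtimes\Q_+^*$ of the Bost--Connes pair is quasi-symmetric, although it has exponential growth.

\begin{example}\label{heis}
For integers $a,b$, let $G_{a,b}\le GL_3(\Q_q)$ be generated by the upper unitriangular matrices and $\operatorname{diag}(q^a,1,q^{-b})$. This diagonal matrix acts on the Heisenberg Lie algebra with eigenvalues $q^a$, $q^b$ and, on the centre, $q^{a+b}$. By Theorem \ref{linear}, $G_{a,b}$ is Hermitian unless $a=-b\ne0$, in which case it is not even quasi-symmetric. Similarly, the upper triangular subgroup of $GL_n(\Q_q)$ is Hermitian exactly when $n\le2$.
\end{example}

\begin{example}
Palma also asked for a totally disconnected quasi-symmetric group which is neither Hermitian nor of subexponential growth. By the product construction in \cite[Section 5]{Palma}, one may take the product of a non-Hermitian locally finite discrete group with any group from Theorem \ref{focal} in which $H$ is not compact.
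\end{example}

The group $G_{1,-1}$ of Example \ref{heis} shows that the conclusions of Theorem \ref{structure} do not by themselves imply that a group is Hermitian. Two problems are left open by our arguments.

\begin{question}
Does Theorem \ref{structure} hold without the assumption that $G$ is elementary?
\end{question}

\begin{question}
Let $G$ be compactly generated, with $G^\dagger$ locally elliptic and $G/G^\dagger$ of polynomial growth. If $G$ is quasi-symmetric, must it be Hermitian?
\end{question}

\end{document}
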